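# Controlling the boundary FDR with conditional calibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The support line (SL) procedure of Soloff, Xiang and Fithian (2024) controls the boundary false discovery rate (bFDR), the probability that the least significant discovery is false, when the $p$-values are independent. Using the data-dependent error budgets of Luo, Fithian and Lei (2022), we introduce the *calibrated support line*, a deterministic procedure that controls the bFDR in finite samples in every Gaussian linear model. For well-conditioned designs with a nonvanishing fraction of signals, it returns exactly the SL rejection set with probability tending to one. A randomized version keeps almost all SL discoveries for sparse signals as well. Both versions can adapt to the proportion of nulls. We also show that positive dependence alone permits no such result: keeping a fraction $1-\gamma$ of the discoveries of SL at level $q$ has a minimax bFDR between $1-e^{-q/\gamma}$ and $q/\gamma$.

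## 1. Introduction

The false discovery rate (FDR) of Benjamini and Hochberg (1995) is an average over the rejection set. It can be small even when the last entries on a list of discoveries are probably false. Soloff, Xiang and Fithian (2024) addressed this with the support line procedure, which bounds the error probability of the last discovery itself. Xiang, Soloff and Fithian (2026) developed that probability as a frequentist criterion, the boundary FDR. Versions of SL that adapt to the proportion of nulls were given by Mostow and Xiang (2026) and Mostow, Ignatiadis and Xiang (2026).

The SL guarantee relies on independence, which regression $p$-values rarely have. Mostow and Xiang (2026) pose two open questions: how to guarantee the bFDR under dependence, and which forms of dependence preserve control for SL and its adaptive variants.

Two partial answers are closest to our work. Gao et al. (2026) correct SL for one specific joint law, that of conformal $p$-values sharing a calibration sample. Zhang et al. (2026) use a closure principle to allow arbitrary dependence. As Proposition 2.2 shows, no procedure of the latter generality can guarantee to keep nearly all the SL discoveries.

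In this work we obtain finite-sample bFDR control for every design matrix. We prove that, for a broad class of designs, the guarantee asymptotically costs no discoveries at all.

### 1.1. The boundary FDR

Let $p_1,\dots,p_m$ be $p$-values for hypotheses $H_1,\dots,H_m$. Let $\mathcal H_0$ index the true ones, and write $m_0=|\mathcal H_0|$. We consider procedures that reject the $R$ smallest $p$-values, with ties broken by index. Let $J$ be the index of the $R$th smallest, with $J=0$ if $R=0$. Then
$$
\mathrm{bFDR}=\mathbb P(J\in\mathcal H_0).
$$
The aim is to keep this below $\alpha\in(0,1)$ while making $R$ large.

### 1.2. The Gaussian linear model

Our main model is
$$
Z\sim\mathcal N(\mu,\sigma^2\Sigma),\qquad \hat\sigma^2\sim\sigma^2\chi^2_\nu/\nu\ \text{ independently},\qquad H_j:\mu_j=0. \tag{1}
$$
Here $\Sigma=(\rho_{ij})$ is a known, possibly singular, correlation matrix and $\nu\ge1$. The case $\nu=\infty$ means that $\sigma$ is known. We use
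$$
T_j=Z_j/\hat\sigma,\qquad p_j=Q_\nu(|T_j|),\qquad Q_\nu(x)=\mathbb P(|t_\nu|\ge x).
$$
A linear regression with $n>m$ observations and a full-rank design has this form, with $Z$ the standardized least squares estimator and $\nu=n-m$.

**Example 1.1 (Random design).** Suppose the design has independent standard Gaussian entries and $n/m$ tends to a constant greater than one. With high probability the eigenvalues of $\Sigma$ stay bounded away from $0$ and $\infty$. Every pair of test statistics is correlated, and the shared $\hat\sigma$ adds further dependence. Theorem 3.4 covers this design.

### 1.3. Outline and contributions

The calibrated support line (cSL) runs SL and then tests its last discovery against a conditional error budget. We prove the following.

1. cSL controls the bFDR in finite samples for all $\Sigma,\mu,\sigma,\nu$, and in every other model that permits conditional calibration (Theorem 3.2).
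2. Under independence, the nonadaptive cSL is SL (Proposition 3.3). For well-conditioned $\Sigma$ and a nonvanishing fraction of signals, cSL and SL at the same level coincide with probability tending to one (Theorem 3.4).
3. A smoothed version keeps almost all SL discoveries on every data set where their number is large compared with $\log^5m\cdot\max_j\sum_i\rho_{ij}^2$, provided $\nu\gg\log^3m$ (Theorem 3.5).
4. Both knowledge of the dependence and a limit on its strength are needed for such a guarantee (Propositions 2.2 and 2.3).

The calibration device is due to Fithian and Lei (2022) and Luo, Fithian and Lei (2022), and it makes validity short to prove. The main work is the power analysis. The identity of the last discovery depends on spacings of order $1/m$, which a change in a single statistic can rearrange.

Section 2 reviews SL and conditional calibration. Section 3 presents the method and its properties, Section 4 discusses computation, and Section 5 concludes. Longer proofs are in the appendices.

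## 2. Review: the support line and conditional calibration

### 2.1. The support line procedure

For a slope $s>0$ and $t\ge0$, put
$$
N(t)=\#\{i:p_i\le t\},\qquad V(t)=N(t)-st .
$$
Let $\tau$ be the largest maximizer of $V$. SL rejects the $N(\tau)$ hypotheses with $p_i\le\tau$. At level $q$ it uses $s=m/q$, and we write $R^{\rm SL}(q)$ for its number of rejections.

The validity of SL rests on the case $w=1$ of the next lemma, which is due to Soloff, Xiang and Fithian (2024). We will also need $w=2$.

**Lemma 2.1.** *Let $H(t)=N_0(t)-st$, where $N_0$ is the counting function of finitely many points. The set*
$$
A_w=\{u\ge0:\ u\text{ maximizes }t\mapsto H(t)+w\mathbf 1\{t\ge u\}\}
$$
*has Lebesgue measure at most $w/s$.*

*Proof.* The function $M(u)=\sup_{t\ge u}H(t)$ is nonincreasing, and $M\ge H$. On $A_w$ we have $M=H$ and $M\ge M(0)-w$. At almost every point of $A_w$ both functions are differentiable and $M-H$ is minimized, so $M'=-s$ there. The total decrease of $M$ on $[0,\sup A_w)$ is at most $w$, which gives the claim. ∎

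Take $N_0$ to count the $p$-values other than $p_j$. Then $J=j$ implies $p_j\in A_1$. If $p_j$ is uniform and independent of the rest, this has probability at most $q/m$. Summing over the nulls gives $\mathrm{bFDR}\le qm_0/m$.

### 2.2. Two limitations under dependence

Say that a possibly randomized procedure *$(\gamma,\eta)$-tracks* SL$(q)$ if, for every data set,
$$
\mathbb P\big(R\ge(1-\gamma)R^{\rm SL}(q)\mid\text{data}\big)\ge1-\eta .
$$

The $p$-values are called PRDS if $\mathbb P(p\in D\mid p_j=t)$ is nondecreasing in $t$ for each increasing set $D$ and each null $j$. Under PRDS, the Benjamini–Hochberg (BH) procedure at level $q$ has FDR at most $q$ (Benjamini and Yekutieli, 2001). The first limitation is that SL has no counterpart of this theorem.

**Proposition 2.2.** *Fix $q,\gamma\in(0,1)$, and consider all $m$ and all PRDS distributions with uniform null $p$-values. Every procedure based on the $p$-values alone that $(\gamma,\eta)$-tracks SL$(q)$ has worst-case bFDR at least $(1-\eta)(1-e^{-q/\gamma})$. There is one that $(\gamma,0)$-tracks SL$(q)$ with worst-case bFDR at most $q/\gamma$.*

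In particular, SL has worst-case bFDR one under PRDS, at every level. The second limitation is that strong correlation is an obstacle even when it is known.

**Proposition 2.3.** *For every $K<\infty$ there are $q,\gamma>0$ and an instance of (1), with $\nu=\infty$ and all $\rho_{ij}>0$, in which every procedure that $(\gamma,\eta)$-tracks SL$(q)$ has $\mathrm{bFDR}\ge(1-\eta)Kq$. The procedure may depend on $\Sigma$.*

The proofs are in Appendix A. In both constructions $m$ can be arbitrarily large, and tracking is used only on data sets where SL rejects at least a fixed fraction of the hypotheses. The second construction is a one-factor model, in the spirit of the counterexamples for BH of Dobriban (2026) and Lei (2026).

### 2.3. Conditional calibration and budgets

Fithian and Lei (2022) bound each hypothesis's contribution to the FDR after conditioning on a statistic that removes its nuisance parameters. We use their requirement in the following form.

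**Assumption S.** For each $j$ there is a statistic $S_j$ such that, under $H_j$, the conditional law of the data given $S_j$ is known and makes $p_j$ uniform.

Luo, Fithian and Lei (2022) let the allowance for $H_j$ be $\mathbb E_{H_j}[b_j\mid S_j]$, where the *budget* $b_j$ may depend on all the data. They then test whether an excess error function is nonpositive at the observed statistic. We borrow both ideas.

Assumption S holds for exact conditional randomization tests with continuous statistics in the model-X setting. In model (1) it holds with
$$
S_j=\big(Z-\Sigma_{\cdot j}Z_j,\ \ \nu\hat\sigma^2+Z_j^2,\ \ \operatorname{sgn}Z_j\big),
$$
where the middle entry is dropped if $\nu=\infty$.

Given $S_j$, the data lie on a curve indexed by $x=|T_j|$, which we call the *path* of $j$. Along it, $\hat\sigma$ is proportional to $(1+x^2/\nu)^{-1/2}$, and
$$
T_i=a_i(1+x^2/\nu)^{1/2}+\rho_{ij}\operatorname{sgn}(Z_j)\,x
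$$
for constants $a_i$. Differentiating, and using $|Q_\nu'(y)|\le1$ and $y|Q_\nu'(y)|\le1$, we get
$$
\Big|\frac{dT_i}{dx}\Big|\le|\rho_{ij}|+\frac{x|T_i|}{\nu+x^2},\qquad
\Big|\frac{dp_i}{dx}\Big|\le|\rho_{ij}|+\frac{x}{\nu+x^2}\quad\text{a.e.} \tag{2}
$$

## 3. Our method: the calibrated support line

### 3.1. Conditional calibration for the last discovery

*Ingredient 1: the budgets.* Fix a Lipschitz probability density $\psi$ on $[0,1]$ and a number $\pi_*\in(0,1]$. Define
$$
\hat m=\max\Big\{\pi_*m,\ \sum_i\psi(p_i)\Big\},\qquad s=\frac{\hat m}{\alpha},\qquad b_j=\frac{\psi(p_j)}{s}. \tag{3}
$$
Then $\sum_jb_j\le\alpha$ for every data set. The *nonadaptive* choice $\psi\equiv1$, $\pi_*=1$ gives $s=m/\alpha$ and $b_j=\alpha/m$. If $\psi$ is concentrated near one, $\hat m$ estimates $m_0$ in the manner of Storey, Taylor and Siegmund (2004).

*Ingredient 2: the proposal.* Run SL with the slope $s$ in (3). Let $J^\circ$ be the index of its last rejection, with $J^\circ=0$ if there is none.

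*Ingredient 3: the test.* For $c\in[0,1]$, define the excess
$$
E_j(c)=\mathbb E_{H_j}\big[\mathbf 1\{J^\circ=j,\ p_j\le c\}-b_j\ \big|\ S_j\big]. \tag{4}
$$
Inside the expectation, the slope and the proposal are recomputed from the resampled data. The function $E_j$ is continuous and nondecreasing, and $E_j(0)\le0$. Let $\hat c_j=\max\{c\in[0,1]:E_j(c)\le0\}$.

**Definition 3.1 (cSL).** If $J^\circ\neq0$ and $p_{J^\circ}\le\hat c_{J^\circ}$, the proposal *passes* and cSL returns the proposed rejection set. Otherwise cSL rejects nothing.

**Theorem 3.2.** *Under Assumption S, cSL has $\mathrm{bFDR}\le\alpha$. The nonadaptive version has $\mathrm{bFDR}\le\alpha m_0/m$.*

*Proof.* Let $H_j$ be true. Since $\hat c_j$ is a function of $S_j$,
$$
\mathbb P(J=j\mid S_j)=\mathbb P(J^\circ=j,\ p_j\le\hat c_j\mid S_j)\le\mathbb E[b_j\mid S_j].
$$
Therefore $\mathrm{bFDR}\le\mathbb E\sum_{j\in\mathcal H_0}b_j$, and (3) gives both bounds. ∎

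**Remark.** When the proposal fails, one may report the rejections of Holm's procedure at a level $\alpha_0$ in place of the empty set. This adds at most $\alpha_0$ to the bFDR.

### 3.2. Agreement with the support line

The method is useful only if the proposal usually passes. Under independence it always does.

**Proposition 3.3.** *Suppose each null $p$-value is uniform and independent of the others, and take $S_j=(p_i)_{i\ne j}$. Then nonadaptive cSL equals SL$(\alpha)$.*

*Proof.* Lemma 2.1 gives $E_j(1)\le0$, so $\hat c_j=1$. ∎

Our main result says that the agreement persists under dependence, with no reduction of the level.

**Theorem 3.4.** *Fix $\alpha,\psi,\pi_*$, and consider a sequence of models (1) with $m\to\infty$. Assume that:*

1. *for some $c_0>0$, the eigenvalues of $\Sigma$ lie in $[c_0,1/c_0]$ and $\nu\ge c_0m$;*
2. *the empirical distribution of the $\mu_i/\sigma$ converges weakly to a probability distribution on $\mathbb R$ other than the point mass at zero;*
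3. *$\psi$ is constant on $[0,t_0]$ for some $t_0\in(\alpha/\pi_*,1]$.*

*Then, for SL with the slope (3),*
$$
\mathbb P(\text{cSL and SL reject different sets})=O\big(m^{-1/30}\log^3m\big).
$$

Condition 3 always holds for the nonadaptive version. Theorems 3.2 and 3.4 together also show that, under these conditions, the uncalibrated SL and its adaptive version have $\mathrm{bF DR}\le\alpha+O(m^{-1/30}\log^3m)$. We have not optimized the rate.

The proof, in Appendix B, has two stages. Moving $p_j$ a distance $d$ along its path perturbs $V$ by about $\sqrt m\,d$. We first show that $V$ falls away from its maximum faster than this at every distance above $m^{-8/15}$. As a result, $j$ can be the last discovery only on one short piece of its path. On that piece we differentiate the contribution of $j$ to $\max V$. This recovers the bound $1/s$ of Lemma 2.1, plus correlation terms whose total expectation vanishes.

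### 3.3. Smoothed procedure for sparse signals

Theorem 3.4 needs a nonvanishing fraction of signals. A randomized proposal removes this requirement in exchange for a small loss of discoveries.

Let $k(\theta)$ be the number of SL rejections at slope $\theta s$. Fix $\varepsilon\in(0,1/2]$. Independently of the data and of each other, draw $\theta\sim\mathrm{Unif}[1+\varepsilon,1+2\varepsilon]$ and $U\sim\mathrm{Unif}[0,1)$. Propose to reject the
$$
k(\theta)-\lfloor\varepsilon k(\theta)U\rfloor
$$
smallest $p$-values, and let $J^\circ$ index the last of them. In (4), condition on $\theta$ as well as $S_j$, and average over $U$. We call the result *smoothed cSL*. The proof of Theorem 3.2, applied conditionally on $\theta$, shows that it has the same bFDR guarantee.

**Theorem 3.5.** *In model (1), put*
$$
\kappa=\max_j\sum_i\rho_{ij}^2,\qquad \ell=\log(em/\alpha),\qquad r=k(1+3\varepsilon).
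$$
*For every data set with $r\ge1$, smoothed cSL satisfies*
$$
\mathbb P\big(R<(1-\varepsilon)r\mid\text{data}\big)\le\frac{C}{\varepsilon^5}\left\{\Big(\frac{\kappa\ell^5}{r}\Big)^{1/3}+\frac{\ell^3}{\nu}\right\},
$$
*where $C$ depends only on $\psi$ and $\pi_*$.*

Here $r$ is the number of SL discoveries with $\alpha$ replaced by $\alpha/(1+3\varepsilon)$. The theorem places no condition on $\mu$ or on the smallest eigenvalue of $\Sigma$. Since $\kappa\le\lambda_{\max}(\Sigma)$, a polylogarithmic number of discoveries suffices when the largest eigenvalue is bounded and $\nu\gg\ell^3$.

In the example behind Proposition 2.3, $\kappa$ and the number of SL discoveries are both of order $m$. The requirement $r\gg\kappa\ell^5$ therefore cannot be weakened to $r\ge c\kappa$ for small $c$. The proof of Theorem 3.5 is in Appendix C.

## 4. Implementation

Only one hypothesis has to be calibrated. Its proposal passes exactly when $E_{J^\circ}(p_{J^\circ})\le0$, so $\hat c_j$ is never needed explicitly.

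In model (1), this excess is a one-dimensional integral along the path of $J^\circ$, and each evaluation of the integrand costs one sort of $m$ numbers. Replacing the integral by an upper bound can only turn passes into failures, so it preserves Theorem 3.2. Our power results refer to exact evaluation.

## 5. Summary

Calibrating the last discovery of the support line gives finite-sample bFDR control for every Gaussian linear model, with or without adaptation to the null proportion. Under the conditions of Theorem 3.4, the calibration changes nothing with probability tending to one. Positive dependence by itself supports only the trade-off in Proposition 2.2.

The power bounds converge slowly, and we have not studied moderate $m$ numerically. It remains open whether the deterministic procedure agrees with SL for sparse signals, and which procedure is best when a few factors dominate $\Sigma$.

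## Appendix A. Proofs of the two limitations

### A.1. Proof of Proposition 2.2

*Lower bound.* Fix a rational $\gamma'\in(\gamma,1)$ and positive integers $a,A$ with $a/(A+a)=\gamma'$. Take $G$ groups of $a$ nulls and $A$ non-nulls, so that $m=Ga+A$. All members of group $g$ have $p$-value $U_g$, where the $U_g$ are independent uniforms. Every non-null has $p$-value $(1-\gamma')U_{\min}$. All $p$-values are nondecreasing functions of $(U_g)$, so they are PRDS.

Suppose $U_{\min}\le q(A+a)/m$. Then $V(U_{\min})\ge0$ and $V((1-\gamma')U_{\min})=(1-\gamma')V(U_{\min})$. Hence $R^{\rm SL}(q)\ge A+a$. With conditional probability at least $1-\eta$, a tracking procedure rejects at least $(1-\gamma)(A+a)>A$ hypotheses, and then its last rejection is null. Thus
$$
\mathrm{bFDR}\ge(1-\eta)\Big\{1-\Big(1-\frac{qa}{\gamma'(Ga+A)}\Big)^G\Big\}.
$$
Let $G\to\infty$ and then $\gamma'\downarrow\gamma$.

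*Upper bound.* Let $B$ be the number of BH rejections at level $q$. Since $V(\tau)\ge0$, we have $B\ge R^{\rm SL}(q)$. Reject the $B-\lfloor\gamma BU\rfloor$ smallest $p$-values, with $U$ uniform. This procedure $(\gamma,0)$-tracks SL$(q)$. Given the data, each BH rejection is last with probability at most $1/(\gamma B)$. The bFDR is therefore at most $\gamma^{-1}$ times the FDR of BH. ∎

### A.2. Proof of Proposition 2.3

Fix $a\in(0,1)$ and put $v=(1-a^2)^{1/2}$. Let $W,\xi_1,\dots,\xi_G$ be independent standard normals. Half of the statistics equal $\mu_*+W$, where $\mu_*>0$, and have common $p$-value $p_*$. The others form $G$ null groups of size $m/(2G)$, with statistics $aW+v\xi_g$.

Let $\mathcal E$ be the event that $p_*\le q/2$ and some null group has its $p$-value in $(p_*,\,p_*+q/(2G)]$. On $\mathcal E$, the value of $V$ at that group is at least its value at every earlier point. So $R^{\rm SL}(q)\ge N(p_*)+m/(2G)$. If $\gamma<1/(2G)$, any $R\ge(1-\gamma)R^{\rm SL}(q)$ exceeds $N(p_*)$, and the last rejection is null. It remains to make $\mathbb P(\mathcal E)/q$ large.

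Let $\phi$ be the standard normal density and $z=\mu_*+W$. Given $W$, the density of a null $p$-value at $p_*$ is at least
$$
f_0=\frac{\phi((z-aW)/v)}{2v\phi(z)}=\frac{\phi((W-az)/v)}{2v\phi(W)} .
$$
Consequently,
$$
\lim_{G\to\infty}\mathbb P(\mathcal E)\ge\mathbb E\big[(1-e^{-qf_0/2})\mathbf 1\{p_*\le q/2\}\big].
$$

Choose $\mu_*=(1-a)z_0$ and $q=e^{-az_0^2/2}$, and substitute $W=az_0+y$. Then $z=z_0+y$ and $W-az=(1-a)y$. For fixed $y$, both $qf_0$ and $p_*/q$ tend to zero as $z_0\to\infty$. Fatou's lemma gives
$$
\liminf_{z_0\to\infty}\lim_{G\to\infty}\frac{\mathbb P(\mathcal E)}q\ge\int\frac{\phi((1-a)y/v)}{4v}\,dy=\frac1{4(1-a)} .
$$
Take $a$ close to one, then $z_0$ large, then $G$ large. ∎

## Appendix B. Proof of Theorem 3.4

Set $\sigma=1$ and take $m$ large. Positive constants $c,C$ do not depend on $m$ or on the indices $i,j$. Write
$$
L=\log m,\qquad \delta=(L/m)^{1/3},\qquad h=m^{-8/15},\qquad r_{ij}=|\rho_{ij}|+m^{-1/2}.
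$$
We have $s\asymp m$. Since $\sum_i\rho_{ij}^2=(\Sigma^2)_{jj}\le C$, we also have $\sum_ir_{ij}\le C\sqrt m$. By (2), everywhere on the path of $j$,
$$
|dp_i/dx|\le Cr_{ij},\qquad |ds/dx|\le C\sqrt m. \tag{5}
$$

We use two published inequalities. The first is Theorem 1 of Chen, Dafnis and Paouris (2015). If a Gaussian vector has unit variances and correlation matrix $\Sigma\preceq\lambda I$, then for nonnegative measurable $g_i$,
$$
\mathbb E\prod_i g_i(Z_i)\le\prod_i\{\mathbb Eg_i(Z_i)^\lambda\}^{1/\lambda}.
$$
For a sum $Y$ of $[0,1]$-valued functions of the individual $Z_i$, it gives $\mathbb Ee^{uY/\lambda}\le\exp\{(e^u-1)\mathbb EY/\lambda\}$ for all real $u$. Chernoff's bound then yields
$$
\mathbb P\big(|Y-\mathbb EY|>C(\sqrt{L\,\mathbb EY}+L)\big)\le m^{-5}. \tag{6}
$$
The second is a case of the Kolmogorov–Rogozin inequality (Rogozin, 1961). If a sum of independent Bernoulli variables has variance $v$, it takes any given value with probability at most $C/\sqrt v$.

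### B.1. The population threshold

Let $F$ be the average distribution function of the variables $Q_\infty(|Z_i|)$. Its density is
$$
f(t)=\frac1m\sum_ie^{-\mu_i^2/2}\cosh\{\mu_iQ_\infty^{-1}(t)\}.
$$
By condition 2, $F$ converges uniformly to a continuous limit, and $f,f'$ converge locally uniformly on $(0,1)$. The limiting density has a strictly negative derivative, diverges at $0$, and is at most $1$ at $1$.

Put $\bar\pi=\max\{\pi_*,\int\psi f\}$, and define $t_*$ by $f(t_*)=\bar\pi/\alpha$. Then $t_*$ has a positive limit. Since $tf(t)\le1$, we have $t_*\le\alpha/\pi_*<t_0$. Concavity of $F$ gives
$$
F(t)-F(t_*)-f(t_*)(t-t_*)\le-c(t-t_*)^2\qquad(0\le t\le1).
$$

Given $\hat\sigma$, the average distribution function of the actual $p$-values is $F_1=F\circ g$, where $g(t)=Q_\infty(\hat\sigma Q_\nu^{-1}(t))$. Suppose $|\hat\sigma-1|\le\delta$. Both $Q_\nu$ and $Q_\nu'$ are within $C/\nu$ of their Gaussian counterparts. Hence $|g(t)-t|\le C\delta$ on $[0,1]$, and $|g'-1|\le C\delta$ on $[t_*/4,1]$.

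It follows that $F_1-F\to0$ uniformly, that $F_1'\le C$ on $[t_*/4,1]$, and that $F_1'=f+O(\delta)$ near $t_*$. Therefore, on $[0,1]$, we have $|F_1(t)-F_1(t_*)|\le C|t-t_*|$ and
$$
F_1(t)-F_1(t_*)-f(t_*)(t-t_*)\le-c(t-t_*)^2+C\delta|t-t_*|. \tag{7}
$$
Also $\int\psi\,dF_1=\int\psi f+O(\delta)$, because $\psi$ is Lipschitz.

### B.2. A well-separated maximum

**Lemma B.1.** *Outside an event of probability $O(m^{-1/30}L^3)$, the following hold.*

- **(G0)** $|\hat\sigma-1|\le\delta$ *and* $\max_i|Z_i-\mu_i|\le L$.
- **(G1)** $V(t)\le V(t_*)-cm(t-t_*)^2+Cm\delta^2$ *for all* $t\in[0,1]$.
- **(G2)** $\#\{i:|p_i-t|\le r_{ij}d\}\le C(\sqrt m\,d+L)$ *for all* $j$, *all* $d\ge0$ *and all* $t\in[t_*/2,1]$.
- **(G3)** $V(t)<V(\tau)-L(\sqrt m\,|t-\tau|+L)$ *for all* $t\in[0,1]$ *with* $|t-\tau|\ge h$.

*Proof.* Gaussian and chi-squared tail bounds give (G0). From now on, condition on $\hat\sigma$ with $|\hat\sigma-1|\le\delta$.

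*Proof of (G1).* By (6), $s=mf(t_*)+O(m\delta)$ with probability at least $1-m^{-5}$. Take a grid of $O(m)$ points containing $t_*$, whose cells have length and $F_1$-mass at most $1/m$. Apply (6) at the grid points and interpolate by monotonicity. With probability $1-O(m^{-4})$, uniformly in $t$,
$$
\big|N(t)-N(t_*)-m\{F_1(t)-F_1(t_*)\}\big|\le Cm\big(\delta^{3/2}|t-t_*|^{1/2}+\delta^3\big).
$$
Combining this with (7) and Young's inequality gives (G1).

*Proof of (G2).* For $t\ge t_*/2$ and all $a>0$, we have $\mathbb P(|p_i-t|\le a\mid\hat\sigma)\le Ca$. So the count in (G2), with each interval widened by $1/m$, has mean at most $C(\sqrt m\,d+1)$. Apply (6) for every $j$, every $t$ on a grid of mesh $1/m$, and dyadic $d$ between $m^{-1/2}$ and $\sqrt m$. This involves $O(m^2L)$ events. The remaining values of $d$ follow by monotonicity or from the trivial bound $m$.

*Proof of (G3).* Let $\mathcal W=[t_*-C_1\delta,\,t_*+C_1\delta]$ with $C_1$ large. Under (G1), $\tau\in\mathcal W$. For $t\notin\mathcal W$, (G1) gives $V(\tau)-V(t)\ge cm(t-t_*)^2$. This is at least a constant multiple of both $m\delta|t-\tau|$ and $m\delta^2$, so (G3) holds at such $t$.

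For each $a=2^lh/2\le C_1\delta$, with $l=0,1,\dots$, lay consecutive intervals of length $a$ along $\mathcal W$. For one such interval $I=(u,u+a]\subset\mathcal W$, put
$$
M_-=\sup_{t\in\mathcal W,\ t\le u}V(t),\qquad M_+=\sup_{t\in\mathcal W,\ t\ge u+a}V(t).
$$
Suppose (G3) fails at $t\in\mathcal W$, and choose $a$ with $2a\le|t-\tau|<4a$. One of the intervals of length $a$ lies between $t$ and $\tau$, and for that interval
$$
|M_+-M_-|\le L(4\sqrt m\,a+L). \tag{8}
$$

We now bound the probability of (8) for a fixed $I$. Write $Z=\mu+\xi+\sqrt{c_0}\,\zeta$, where $\xi\sim\mathcal N(0,\Sigma-c_0I_m)$ and $\zeta\sim\mathcal N(0,I_m)$ are independent. Given $\xi$ and $\hat\sigma$, the $p$-values are independent.

Call $i$ *moderate* if $|\mu_i+\xi_i|\le C_2$. For $C_2$ large, condition 2 and a Gaussian bound on $\|\xi\|^2$ show that at least $m/4$ indices are moderate, except with exponentially small probability. Let $I'=[t_*/4,t_*/2]$. A moderate $p$-value falls in $I$ with probability of order $a$, and in $I'$ with probability at least $c$. By Hoeffding's inequality, at least $cm$ moderate $p$-values lie in $I\cup I'$, again except with exponentially small probability.

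Condition further on which $p$-values lie in $I\cup I'$ and on the values of all the others. This fixes $s$, because $\psi$ is constant on $I\cup I'$. Let $K_I$ be the number of $p$-values in $I$. Moving a $p$-value from $I'$ to $I$ lowers $M_-$ by one and leaves $M_+$ unchanged. Hence $M_+-M_-$ equals $K_I$ plus a constant.

Conditionally, $K_I$ is a sum of independent Bernoulli variables with variance at least $cma$. So (8) has probability at most $CL(\sqrt m\,a+L)/\sqrt{ma}$. Summing over the $O(\delta/a)$ intervals and over $a$ gives
$$
C\delta L\big(h^{-1/2}+Lm^{-1/2}h^{-3/2}\big)=O(m^{-1/30}L^3).\qquad ∎
$$

### B.3. Localizing the path

Let $\mathcal G$ be the event that (G0)–(G3) hold. Fix $j$, and fix a path of $j$ that contains a data set in $\mathcal G$ with $J^\circ=j$. Use this data set as a base point, with quantities $V,\tau,s_0,x_0$. Then $p_j=\tau$ there, and $x_0\le C$.

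Let a tilde mark another data set on the path, at distance $d=|\tilde x-x_0|\le m^{1/4}$. Put $\tilde V_{-j}(t)=\tilde V(t)-\mathbf 1\{\tilde p_j\le t\}$. Let $\tilde t$ be any maximizer of $\tilde V$ or of $\tilde V_{-j}$. Then $\tilde V(\tilde t)\ge\max\tilde V-1$ and $\tilde t\le\alpha/\pi_*$.

By (5), all but $Cm^{7/8}$ of the $p$-values move by at most $m^{-1/8}$, and $|\tilde s-s_0|\le Cm^{3/4}$. Therefore
$$
V(\tilde t+m^{-1/8})\ge\tilde V(\tilde t)-Cm^{7/8}\ge\tilde V(\tau+m^{-1/8})-Cm^{7/8}\ge V(\tau)-Cm^{7/8}.
$$
By (G1), $\tilde t=t_*+o(1)$ uniformly.

We may now apply (G2) at both $\tilde t$ and $\tau$. Together with (5), it gives $|\tilde V-V|\le C(\sqrt m\,d+L)$ at these two points. Thus $V(\tilde t)\ge V(\tau)-C(\sqrt m\,d+L)$, and (G3) implies
$$
|\tilde t-\tau|\le h+Cd/L. \tag{9}
$$

If $\tilde J^\circ=j$, we can take $\tilde t=\tilde p_j$. Then $\tilde p_j=t_*+o(1)$, so $d\le C|\tilde p_j-\tau|$, and (9) gives $|\tilde p_j-\tau|\le2h$. Put $I=[\tau-2h,\tau+2h]$. We have shown:

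- **(P1)** On this path, $J^\circ=j$ implies $p_j\in I$ or $x>m^{1/4}$. The second possibility has null probability at most $m^{-3}$.
- **(P2)** Whenever $p_j\in I$, every maximizer of the current $V$ or $V_{-j}$ is within $4h$ of $p_j$. This follows from (9) with $d\le Ch$.

### B.4. Bounding the excess

For $i\ne j$, let $H_{ij}(t)=\#\{l\ne i,j:p_l\le t\}-s_{ij}t$. Here $s_{ij}$ is the slope (3) with $\psi(p_i)$ and $\psi(p_j)$ replaced by $\psi(0)$. Let $A_{ij}$ be the set $A_2$ of Lemma 2.1 for $H_{ij}$. It depends only on the $p$-values other than $p_i$ and $p_j$. Define
$$
\mathcal B_{ij}=\big\{p_i\in A_{ij},\ |p_i-p_j|\le4h,\ p_i,p_j\in[t_*/2,t_0],\ |\hat\sigma-1|\le\tfrac12\big\}
$$
and $Y_j=\sum_{i\ne j}r_{ij}\mathbf 1_{\mathcal B_{ij}}$.

Given $\hat\sigma$ and the other coordinates of $Z$, the pair $(Z_i,Z_j)$ is Gaussian with covariance at least $c_0I_2$. So when $|\hat\sigma-1|\le1/2$, the pair $(p_i,p_j)$ has bounded conditional density on $[t_*/2,t_0]^2$. Lemma 2.1 then gives $\mathbb P(\mathcal B_{ij})\le Ch/m$. Hence
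$$
\sum_j\mathbb EY_j\le Ch\sqrt m=Cm^{-1/30}. \tag{10}
$$

Return to the path in Section B.3. Parametrize it by $t=p_j\in I$, and let a dot denote $d/dt$. Let $B=J^\circ$, and let $B'\ne j$ index a $p$-value that maximizes $V_{-j}$.

Suppose $i=B'$, or $i=B\ne j$. Then $p_i$ maximizes $H_{ij}$ plus either one unit step, at $p_i$, or two unit steps, at $p_i$ and $p_j$. In both cases $H_{ij}(p_i)\ge H_{ij}(u)$ for $u\ge p_i$, and $H_{ij}(p_i)+2\ge H_{ij}(u)$ for $u<p_i$. So $p_i\in A_{ij}$, and by (P2) the event $\mathcal B_{ij}$ occurs. On $I$ we therefore have
$$
Y_j\ge r_{B'j}\ge m^{-1/2},\qquad Y_j\ge r_{Bj}\mathbf 1\{B\ne j\}. \tag{11}
$$

Put $D=\max V-\max V_{-j}$, which lies in $[0,1]$. Each maximum is Lipschitz in $t$. At every $t$ it equals one of finitely many functions of the form $k-sp_i$. Two Lipschitz functions have the same derivative almost everywhere on the set where they agree, so
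$$
-\dot D=\dot s\,(p_B-p_{B'})+s(\dot p_B-\dot p_{B'})\quad\text{a.e.}
$$
Here $\dot p_j=1$. On $I$, (5) gives $|\dot p_i|\le Cr_{ij}$ and $|\dot s|+|s-s_0|\le C\sqrt m$. Using (11),
$$
s_0\mathbf 1\{B=j\}\le-\dot D+CmY_j .
$$
Integrate over $I$ and use (P1) to obtain
$$
\mathbb P_{H_j}(J^\circ=j\mid S_j)\le\frac1{s_0}+C\int_IY_j\,dt+m^{-3}.
$$

By (5) and $\int\psi=1$, we also have $\mathbb E_{H_j}[b_j\mid S_j]\ge1/s_0-Cm^{-3/2}$. Since $\int_IY_j\,dt\ge4hm^{-1/2}\gg m^{-3/2}$, we conclude that
$$
E_j(1)\le C\int_IY_j\,dt. \tag{12}
$$

### B.5. Completing the proof

On the path, the set of $t$ where $J^\circ=j$ and the proposal fails has Lebesgue measure $\max\{E_j(1),0\}$. By (P1), those of its points that belong to $\mathcal G$ lie in $I$.

The true conditional density of $t$ given $S_j$ is proportional to $\exp(\mu_jZ_j)$. By (G0), $|\mu_j|\le L+C$, and $Z_j$ varies by at most $Ch$ over $I$. So this density varies by at most a factor of two on $I$. From (12),
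$$
\mathbb P(\mathcal G,\ J^\circ=j,\ \text{fail}\mid S_j)\le C\,\mathbb E[Y_j\mid S_j].
$$
On a path with no base point, the left side is zero, so the inequality holds there too.

Take expectations, sum over $j$, and apply (10) and Lemma B.1. Since cSL and SL differ only when the proposal fails, this proves the theorem. ∎

## Appendix C. Proof of Theorem 3.5

Fix the data. Constants now depend only on $\psi$ and $\pi_*$. Put
$$
\delta=(\kappa\ell^2/r)^{1/3}+\ell^2/\nu .
$$
A passed proposal rejects at least $(1-\varepsilon)r$ hypotheses. It therefore suffices to bound the failure probability by $C\ell\delta/\varepsilon^5$. We may assume that this ratio is small, since otherwise the bound is trivial. In particular $\nu\ge\ell$ and $m$ is large. Note also that $\delta\ge1/m$ and $\delta r\ge1$.

Let $u_i=sp_i$, and define
$$
\Phi(\theta)=\max_{A\subset\{1,\dots,m\}}\Big\{|A|-\theta\max_{i\in A}u_i\Big\},
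$$
where the empty set has value zero. Let $v(\theta)$ be the largest $u_i$ rejected at slope $\theta s$, or zero if none is. Then $\Phi$ is convex with subgradient $-v(\theta)$, and $k=\Phi+\theta v$. Both $k$ and $v$ are nonincreasing in $\theta$, and $v\le k$ for $\theta\ge1$.

### C.1. Perturbation along the path

Let $j=J^\circ$, and define $x_*$ by $Q_\nu(x_*)=\alpha/m^2$. If $|T_j|>x_*$, then
$$
p_j\le\frac{\alpha}{m^2}\le\frac{\alpha}{m\|\psi\|_\infty}\le\mathbb E_{H_j}[b_j\mid S_j],
$$
and the proposal passes. Assume from now on that $|T_j|\le x_*$.

We need two bounds on the $t$ distribution. First, $Q_\nu(y)\le(1+y^2/\nu)^{-\nu/2}$, because the $\mathrm{Beta}(\nu/2,1/2)$ law stochastically dominates $\mathrm{Beta}(\nu/2,1)$. This gives $x_*\le C\sqrt\ell$. Second, the logarithmic derivative of the $t$ density at $y\ge0$ is at most $2y$ in absolute value. Integrating the density over $[y,\,y+1/(1+y)]$ gives $|Q_\nu'(y)|/Q_\nu(y)\le e^2(1+y)$.

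Let a tilde mark any data set on the path of $j$ with $\tilde x\le x_*$. By (2) and these two bounds,
$$
\left|\log\frac{\max(\tilde p_i,\alpha/m^2)}{\max(p_i,\alpha/m^2)}\right|\le C\big(\ell|\rho_{ij}|+\ell^2/\nu\big),
$$
$$
|\log(\tilde s/s)|\le C\big(\sqrt{\kappa\ell/m}+\ell/\nu\big)\le C\delta. \tag{13}
$$

At most $\delta r$ indices have $|\rho_{ij}|>\{\kappa/(\ell r)\}^{1/3}$. For all the others, the first bound is at most $C\delta$. Truncating the $p$-values at $\alpha/m^2$ changes $\Phi$ by at most $C/m$. Deleting the exceptional indices from an optimal set $A$ now gives, for $\theta'\in[1,3]$,
$$
\Phi(\theta'e^{C\delta})-C\delta r\le\tilde\Phi(\theta')\le\Phi(\theta'e^{-C\delta})+C\delta r. \tag{14}
$$

### C.2. Stability at a random slope

Put $h=C_1\delta/\varepsilon^2$, with $C_1$ a large constant. We may assume $h\le\varepsilon/2$. Define
$$
\Lambda=\log k(\theta-2h)-\log k(\theta+2h)\ge0 .
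$$
On $[1,1+3\varepsilon]$ we have $1\le k\le m$. The integral of $\Lambda$ over $\theta$ telescopes, giving $\mathbb E\Lambda\le4h\ell/\varepsilon$. Hence
$$
\mathbb P(\Lambda>\varepsilon^2/100)\le400\,C_1\ell\delta/\varepsilon^5 .
$$
We show that the proposal passes whenever $\Lambda\le\varepsilon^2/100$.

Write $k=k(\theta)\ge r$ and $v=v(\theta)$. On $[\theta-2h,\infty)$, the function $\Phi$ is Lipschitz with constant $v(\theta-2h)\le2k$. So (14) gives $|\tilde\Phi-\Phi|\le C\delta k$ on $[\theta-h,\theta+h]$, where $C$ does not depend on $C_1$.

By convexity, $\tilde v=\tilde v(\theta)$ lies between the two difference quotients of $-\tilde\Phi$ with step $h$. Thus
$$
|\tilde v-v|\le v(\theta-h)-v(\theta+h)+C\delta k/h .
$$
Optimality at $\theta-h\ge1$ gives
$$
v(\theta-h)-v(\theta+h)\le k(\theta-h)-k(\theta+h)\le2\Lambda k .
$$
Since $k=\Phi+\theta v$ and $\theta\le2$, both $|\tilde v-v|$ and $|\tilde k-k|$ are at most $(4\Lambda+C\delta/h)k$. For $C_1$ large, this is at most $G:=\varepsilon^2k/20$.

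### C.3. The proposal passes

At the tilde data set, $j$ is proposed with probability at most $1/(\varepsilon\tilde k)$ over $U$. It can be proposed only if its rank lies in $[\tilde k-\varepsilon\tilde k,\ \tilde k]$. Optimality of $\tilde k$ then forces $\tilde u_j\in[\tilde v-\varepsilon\tilde k/\theta,\ \tilde v]$.

By (13), $|s\tilde p_j-\tilde u_j|\le C\delta k\le G$ in that case. Hence $s\tilde p_j$ lies in
$$
[\,v-\varepsilon k/\theta-3G,\ v+2G\,],
$$
an interval that is the same for the whole path. Under $H_j$, $\tilde p_j$ is uniform. Adding the null probability of $\tilde x>x_*$, we obtain
$$
s\,\mathbb P_{H_j}(J^\circ=j\mid S_j,\theta)\le\frac{\varepsilon k/\theta+5G}{\varepsilon(k-G)}+\frac Cm\le1-\frac\varepsilon3+\frac Cm .
$$
The last step uses $1/\theta\le1-2\varepsilon/3$.

On the other hand, (13) and $\int\psi=1$ give $s\,\mathbb E_{H_j}[b_j\mid S_j]\ge1-C\delta$. Because $1/m\le\delta$ and $\delta/\varepsilon$ is small, it follows that $E_j(1)\le0$. So the proposal passes. ∎
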